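\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\UC}{\mathrm{UC}}
\newcommand{\BA}{\mathrm{BA}}
\newcommand{\beats}{\mathrel{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rad}{rad}

\title{Agendas, Covering, and Majority Rule:\\ How Small Can the Spatial Banks Set Be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The uncovered set is the standard prediction for majority rule in the spatial model of voting. One of its main justifications is that it bounds the Banks set, the set of outcomes that sophisticated voters can reach under an open amendment procedure. Whether the two sets essentially coincide when preferences are Euclidean has remained unresolved. In this paper we show that they do not. We first give seven voters in the plane for whom an open set of uncovered policies lies outside the Banks set. We then show that with three or more issues the Banks set can be \emph{arbitrarily smaller} than the uncovered set, and can lie almost a full yolk radius from the center of the yolk. Three is the exact threshold for this collapse: in the plane, the radius of the Banks set is always at least a quarter of the radius of the uncovered set.
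\end{abstract}

\section{Introduction}

Legislatures commonly decide by \textbf{amendment}. Two proposals are put to a vote, the winner meets a third, and so on until no proposals remain. When policy has several dimensions and members vote sincerely, the order of these votes can lead almost anywhere \citep{McKelvey76}. When members look ahead, the possibilities narrow. If proposals can be added until no addition would change the result, then the outcome must lie in the \textbf{uncovered set} \citep{Miller80,SW84}, which in the spatial model is a bounded, centrally located region \citep{McKelvey86}.

The uncovered set is only an upper bound, however. \citet{Banks85} identified the exact set of attainable outcomes, now called the \textbf{Banks set}. The difference concerns how a policy answers its challengers. A policy is uncovered if each challenger can be answered by some alternative that the policy itself defeats. It is in the Banks set if these answers can be chosen so that they contain no majority cycle among themselves.

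With finitely many alternatives the second requirement is known to be stronger. In the spatial model, where every point of $\R^d$ may be proposed, the matter is much less clear. A challenger that has one answer has a continuum of them, so there is a great deal of room to avoid cycles. This leaves two basic questions. Apart from boundary points, is every uncovered policy in the Banks set? If not, is the uncovered set at least a good guide to the size of the Banks set?

We answer both questions in the negative, with an odd number of voters and Euclidean preferences. We begin with two issues and seven voters: one centrist and two opposed blocs of three. For an open set of uncovered policies, four particular challengers have almost uniquely determined answers, and those answers form a cycle.

We then turn to three or more issues, where we obtain our main result. \emph{There are electorates whose uncovered set contains a three-dimensional ball of fixed size, while their Banks set fits in a ball as small as we please.} These electorates consist of three centrists and a distant ring of voters at the vertices of a regular polygon. No such collapse in radius is possible in the plane.

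\subsection{Related Literature}

Our results connect work on covering in the spatial model with work on agenda control.

\paragraph{Covering and the Yolk.} \citet{Miller80} introduced the uncovered set as a bound on the outcomes of majority voting, and \citet{SW84} applied it to spatial agendas. \citet{McKelvey86} showed that it lies within four radii of the center of the yolk, a ball studied by \citet{FMP84}. \citet{BJS04} made it computable for actual legislatures, and \citet{Miller07} examined its size and shape.

\paragraph{The Banks Set.} \citet{Banks85} and \citet{MGF90} treat finite sets of alternatives. \citet{Penn06} extended the Banks set to infinite policy spaces and studied three-voter games, and \citet{DJL05} compared it with the uncovered set in budget allocation problems. The closest paper is \citet{FGG13}, which considers Euclidean voters in the plane and identifies three nested regions that lie \emph{inside} the Banks set. We supply bounds from the \emph{outside}. To our knowledge, no Euclidean electorate was previously known whose Banks set omits an open subset of its uncovered set. Our planar lower bound, Proposition \ref{Pr:Lower}, is a short consequence of the median-line idea behind their Schattschneider set. We include it to locate the threshold.

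\paragraph{Tournaments.} Our main proof uses the observation of \citet{EM64} that some large tournaments have only very small transitive subtournaments. Kronecker's approximation theorem lets us realize such a tournament with the votes of a regular polygon.

\section{The Model}

The set of \textbf{policies} is $\R^d$. An \textbf{electorate} is a list of \textbf{ideal points} $v_1,\dots,v_n\in\R^d$, with $n$ odd. Voter $i$ \textbf{prefers} $y$ to $z$ if $|y-v_i|<|z-v_i|$. We say that $y$ \textbf{beats} $z$, written $y\beats z$, if more than half of the voters prefer $y$ to $z$.

\subsection{Majority Preference}

Voter $i$ prefers $y$ to $z$ exactly when $|y|^2-|z|^2<2\ip{v_i}{y-z}$. Each pairwise vote therefore orders the voters by a single index, and the median voter in that order is decisive \citep{Black48}. Writing $m(e)$ for the median of $\ip{v_1}{e},\dots,\ip{v_n}{e}$, we have
\begin{equation}\label{Eq:Median}
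y\beats z \quad\Longleftrightarrow\quad |y|^2-|z|^2<2m(y-z).
\end{equation}
The function $m$ is continuous, and $m(\lambda e)=\lambda m(e)$ for all real $\lambda$. For a unit vector $u$, the set $\{y:\ip{y}{u}=m(u)\}$ is a \textbf{median hyperplane}. The \textbf{yolk} is a smallest closed ball that meets every median hyperplane, and we denote its radius by $r$. For a bounded set $S$, we write $\rad(S)$ for the radius of the smallest closed ball containing $S$.

\subsection{Covering and Agendas}

\begin{definition}
Policy $z$ \textbf{covers} $x$ if $z$ beats $x$ and beats every policy that $x$ beats. The \textbf{uncovered set}, $\UC$, consists of the policies that are not covered. Policy $x$ has the \textbf{two-step property} if, for every $z\neq x$, either $x\beats z$ or $x\beats y\beats z$ for some $y$.
\end{definition}

A policy with the two-step property is uncovered.

\begin{definition}
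A set of policies $H$, finite or infinite, \textbf{supports} $x\in H$ if
\begin{itemize}
\item no member of $H$ beats $x$,
\item the relation $P$ has no cycle within $H$, and
\item no policy in $\R^d$ beats every member of $H$.
\end{itemize}
The \textbf{Banks set}, $\BA$, consists of the policies that are supported by some set. We say that $H$ \textbf{strictly supports} $x$ if $P$ linearly orders $H$, with $x$ on top, and every policy outside $H$ is beaten by a member of $H$.
\end{definition}

In words, $H$ is an agenda that ends at $x$ and that no further proposal can upset.

\begin{remark}
Definitions of both sets vary in their treatment of ties, and our results do not depend on the choice. The top element of a maximal $P$-chain is supported, and a strictly supported policy is the top element of a maximal $P$-chain. We exclude policies from the Banks set by showing that they are not supported at all, and in Proposition \ref{Pr:Lower} we include them by showing that they are strictly supported. Likewise, we always show that a policy is uncovered by proving the two-step property.
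\end{remark}

We will use three familiar facts. The first is McKelvey's bound.

\begin{observation}\label{Ob:Basic}
For every electorate:
\begin{enumerate}
\item[(a)] If $|m(e)|\le\rho|e|$ for all $e$, then $y\beats z$ whenever $|y|<|z|-2\rho$, and every $x\in\BA\cup\UC$ satisfies $|x|\le4\rho$. In particular, $\rad(\UC)\le4r$.
\item[(b)] If $z$ lies off a median hyperplane, then every point strictly between $z$ and its mirror image in that hyperplane beats $z$.
\item[(c)] $\BA$ is nonempty.
\end{enumerate}
\end{observation}
\begin{proof}
See Appendix \ref{Sec:Proofs}, which also proves the results that follow.
\end{proof}

\section{Two Issues: Uncovered but Unattainable}

\subsection{A Motivating Example: A Centrist Between Two Blocs}

Fix $L\ge10^4$. Place one voter at the origin and six others, grouped in pairs, at
\begin{equation}\label{Eq:Seven}
\begin{array}{lll}
\text{pair }A: & (L,7), & (-L,-3);\\
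\text{pair }B: & (L,-2), & (-L,-2);\\
\text{pair }C: & (L,-4), & (-L,6).
\end{array}
\end{equation}
The two blocs are sharply divided on the first issue. Our first result separates the two solution concepts in this electorate.

\begin{proposition}\label{Pr:Seven}
In the electorate above, every policy in the open set
\[
W=\{x\in\R^2:\ 3.998<|x|<3.999,\ x_1>0,\ |x_2|<1/4\}
\]
has the two-step property, and none belongs to the Banks set. For every odd $n\ge7$ there is an $n$-voter electorate in the plane for which the same is true.
\end{proposition}

\subsection{Why Does No Agenda Work?}

In most comparisons the blocs cancel, and the policy closer to the centrist wins. The exceptions are three narrow ranges of nearly vertical moves, in each of which one pair votes together. Pairs $A$ and $C$ can carry upward moves, at slightly different slopes, and pair $B$ can carry downward moves.

A challenger very near the centrist beats every $x\in W$. It can be answered by a move up to height about $4$, carried by pair $A$, or down to height about $-4$, carried by pair $B$. At least one of these answers is just far enough from the centrist to lose to $x$. For a challenger slightly below the centrist only the upward answer works, and for one slightly above only the downward answer works. Choosing two challengers of each kind forces any supporting set to contain points close to the four corners of a thin rectangle. But these corners form a cycle:
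\[
(0,-4)\ \beats\ (0,4)\ \beats\ (40/L,-4)\ \beats\ (40/L,4)\ \beats\ (0,-4).
\]

\subsection{A Limit on the Gap}

In the plane, the Banks set must remain spread out. Majority rule has no cycles along a line, and every policy off a median line is beaten by a policy on it. A median line can therefore serve as a complete agenda.

\begin{proposition}\label{Pr:Lower}
If $d=2$, every median line contains a strictly supported policy. Consequently,
\[
\rad(\BA)\ \ge\ r\ \ge\ \tfrac14\rad(\UC).
\]
\end{proposition}

With three issues, a median hyperplane has two dimensions and can contain cycles of its own. We now show that the conclusion then fails completely.

\section{Three or More Issues: The Collapse of the Banks Set}

\subsection{Centrists and a Ring}

Let $d\ge3$, let $e_1,\dots,e_d$ be the coordinate vectors, and identify $\R^2$ and $\R^3$ with the spans of the first two and the first three of them. We call $\R^2$ the \textbf{horizontal plane}.

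\begin{definition}
For $\epsilon>0$, an odd integer $q$, and $L>0$, the \textbf{ring electorate} $\mathcal{E}(\epsilon,q,L)$ has $2q+3$ voters:
\begin{itemize}
\item three \textbf{centrists}, at $c_j=\epsilon\,(\cos\frac{2\pi j}{3},\sin\frac{2\pi j}{3})\in\R^2$ for $j=1,2,3$, and
\item two voters at each of the $q$ \textbf{sites} $Lw_k+e_3$, where $w_k=(\cos\frac{2\pi k}{q},\sin\frac{2\pi k}{q})\in\R^2$.
\end{itemize}
\end{definition}

The next proposition is our main result.

\begin{proposition}[The Banks Set Can Be Arbitrarily Small]\label{Pr:Collapse}
Let $d\ge3$ and $0<\epsilon\le1/100$. There is an odd $q$ such that, for all sufficiently large $L$, the following hold in $\mathcal{E}(\epsilon,q,L)$:
\begin{enumerate}
\item[(a)] every $x\in\R^3$ with $|x-\frac12e_3|\le\frac14$ has the two-step property, and
\item[(b)] every $x\in\BA$ satisfies $|x|\le6\epsilon$.
\end{enumerate}
\end{proposition}

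Together with Proposition \ref{Pr:Lower}, this determines when covering is a reliable guide to the radius of the Banks set.

\begin{corollary}\label{Co:Threshold}
Over electorates in $\R^d$ with $\rad(\UC)>0$, the infimum of $\rad(\BA)/\rad(\UC)$ is at least $1/4$ if $d=2$, and equals $0$ if $d\ge3$. When $d=3$, the ratio of the volumes can also be made arbitrarily small.
\end{corollary}

The location of the Banks set is also notable. The center of the yolk is often treated as the multidimensional counterpart of the median, yet every attainable outcome can be far from it.

\begin{corollary}\label{Co:Yolk}
In the electorates of Proposition \ref{Pr:Collapse}, $r\ge1/16$, and every policy in the Banks set is at least $(1-16\epsilon)\,r$ from the center of the yolk.
\end{corollary}

\subsection{Why Does the Banks Set Collapse?}

The ring splits almost evenly on every move that is not nearly vertical. It can unite, however, behind a vertical move toward its own plane. A challenger near the centrists can thus be answered by the policy directly above it, and this answer loses to $x$. This is the main reason why the uncovered set is large.

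The difficulty is that each answer serves only the challengers directly beneath it. A grid of $M^2$ challengers requires $M^2$ different answers. The grid spacing is of order $1/M$, so the centrists disagree about any two answers whose squared distances from the origin differ by less than a small multiple of $1/M$. By the pigeonhole principle, some group of order $M$ answers divides the centrists in every comparison. Within that group the ring decides, and its decisions depend only on horizontal directions, which the agenda setter cannot alter. We choose the polygon so that the ring's tournament on the grid has no transitive subset of more than order $\log M$ points. The answers must therefore contain a cycle.

\section{Conclusion}

The uncovered set asks whether objections to a policy can be answered one at a time. An amendment agenda must answer all of them together.

\paragraph{The Argument in Brief.} We have shown that this distinction matters even when preferences are Euclidean and every policy can be proposed. With two issues and seven voters, an open set of uncovered policies can be unattainable. With three issues, the attainable policies can be an arbitrarily small part of the uncovered set. A large uncovered set therefore does not by itself imply that control of an open agenda is valuable.

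\paragraph{Future Directions.} Proposition \ref{Pr:Seven} does not address electorates of three or five voters. The proof of Proposition \ref{Pr:Collapse} gives no useful bound on the number of voters needed for a given $\epsilon$. Finally, our electorates are highly polarized, and it would be useful to know how far apart the two sets are for ideal points estimated from roll-call votes.

\newpage
\appendix
\section{Proofs}\label{Sec:Proofs}

\subsection{Preliminaries}

\begin{proof}[Proof of Observation \ref{Ob:Basic}]
(a) If $|y|<|z|-2\rho$, then
\[
|z|^2-|y|^2>2\rho(|z|+|y|)\ge2\rho|y-z|\ge-2m(y-z),
\]
so $y\beats z$ by \eqref{Eq:Median}. Now let $|x|>4\rho$. Any policy that the origin does not beat has norm at most $2\rho$, and so beats $x$. Thus the origin beats every policy that does not beat $x$. It therefore covers $x$, and it beats every member of any set that could support $x$. Placing the origin at the center of the yolk allows us to take $\rho=r$.

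(b) Orient the unit normal $u$ so that $t=m(u)-\ip{z}{u}>0$. For $s>0$, \eqref{Eq:Median} says that $z+su$ beats $z$ exactly when $s<2t$.

(c) Let $K$ be the convex hull of the ideal points. By Zorn's lemma there is a maximal subset $H$ of $K$ that is linearly ordered by $P$. If some $z$ beat every member of $H$, then so would its projection onto $K$, which is weakly closer to every voter. This would contradict maximality. The compact sets $\{x\in K:\text{not }y\beats x\}$, for $y\in H$, have the finite intersection property, because each finite subset of $H$ has a top element. Any $x$ in their intersection is supported by $H\cup\{x\}$.
\end{proof}

If $H$ supports $x$, then for each policy $z$ there is some $y\in H$ such that $z$ does not beat $y$ and $y$ does not beat $x$. We call such a $y$ an \textbf{answer} to $z$.

\subsection{Two Issues}

\noindent\textbf{Proposition \ref{Pr:Seven}} \textit{In the seven-voter electorate, every policy in $W$ has the two-step property, and none belongs to the Banks set. For every odd $n\ge7$ there is an $n$-voter electorate in the plane for which the same is true.}

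\begin{proof}
\emph{Step 1: the median function.} Write a vector as $e=(\xi/L,h)$. The centrist's inner product with $e$ is $0$, and those of pairs $A$, $B$, and $C$ are
\[
2h\pm(\xi+5h),\qquad -2h\pm\xi,\qquad h\pm(\xi-5h).
\]
With $t^+=\max(t,0)$, we claim that for $h\ge0$,
\begin{equation}\label{Eq:Tents}
m(e)=(2h-|\xi+5h|)^+-(2h-|\xi|)^++(h-|\xi-5h|)^+.
\end{equation}
Call these the $A$, $B$, and $C$ terms. At most one is nonzero. If all vanish, then each pair's two values lie weakly on opposite sides of $0$, so the median is $0$. Suppose instead that one is nonzero, and let $D$ be the absolute value appearing in it. The right side of \eqref{Eq:Tents} is then the median of $0$ and that pair's two values, and its magnitude is at most $2h-D$. The other two absolute values are at least $5h-D$. Each other pair thus has one value at most $-(3h-D)$ and one at least $3h-D$, and does not move the median. This proves \eqref{Eq:Tents}.

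Since $m$ is odd, for $h$ of either sign we obtain
\begin{equation}\label{Eq:Flat}
|m(e)|\le2|h|,\qquad\text{and}\qquad m(e)=0\ \text{ if }|\xi|\ge7|h|.
\end{equation}
Adding two voters at $(0,2)$ and $(0,-2)$ therefore leaves $m$, and hence $P$, unchanged. So it suffices to treat $n=7$. Fix $x\in W$, and note that $x_1>3.99$.

\medskip\noindent\emph{Step 2: the two-step property.} Let $z\ne x$. Suppose first that $|z|>|x|$. Choose $s$ with $\max(|x|,|z|/2)<s<|z|$, and let $y=\pm sx/|x|$, with the sign chosen so that $y_1z_1\le0$. Then $y-x$ is parallel to $x$, while $|y_1-z_1|\ge0.99s$ and $|y_2-z_2|\le3s$. By \eqref{Eq:Flat}, $m(x-y)=m(y-z)=0$, so $x\beats y\beats z$.

Now suppose that $|z|\le|x|$. Let $\nu=(-5/L,1)$. Pair $A$ lies on the line $\ip{y}{\nu}=2$, and pair $B$ lies on the line $y_2=-2$. Both are median lines by \eqref{Eq:Tents}. The mirror images of $z$ in these lines are
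\[
z^A=z+\frac{2(2-\ip{z}{\nu})}{|\nu|^2}\,\nu\qquad\text{and}\qquad z^B=(z_1,-4-z_2).
\]
Each coordinate of $z^A$ is within $0.01$ of the corresponding coordinate of $(z_1,4-z_2)$. It suffices to show that $x$ beats one of these images. For then either that image is $z$ itself, or by Observation \ref{Ob:Basic}(b) a point close to it beats $z$ and is beaten by $x$. Assume, then, that $x$ beats neither image:
\begin{equation}\label{Eq:Neither}
|z^J|^2-|x|^2\le2m(z^J-x)\qquad\text{for }J=A,B.
\end{equation}

If $z_1\le3.95$, each image differs from $x$ by at least $0.03$ horizontally and at most $9$ vertically. By \eqref{Eq:Flat} and \eqref{Eq:Neither}, $|z^A|+|z^B|\le2|x|<7.998$. But the mirror images of the origin are $4\nu/|\nu|^2$ and $(0,-4)$, so
\[
|z^A|+|z^B|=\big|z-4\nu/|\nu|^2\big|+\big|z-(0,-4)\big|\ge4+4/|\nu|^2>7.999,
\]
a contradiction.

If $z_1>3.95$, then $|z_2|<0.64$. Each image has first coordinate above $3.94$, and second coordinate between $3.35$ and $4.65$ in absolute value. The left side of \eqref{Eq:Neither} exceeds $10$, so $m(z^J-x)>5$. For the upward vector $z^A-x$ the $C$ term is at most $4.9$, so the median is the $A$ term. For the downward vector $z^B-x$ only pair $B$ can produce a positive median. In both cases $m(z^J-x)$ is the smaller of pair $J$'s two inner products with $z^J-x$. By \eqref{Eq:Neither}, both members of pair $J$ weakly prefer $z^J$ to $x$, and hence weakly prefer $z$ to $x$. Thus $\ip{v-x}{z-x}\ge|z-x|^2/2>0$ for all four ideal points $v$ in pairs $A$ and $B$. This is impossible, because $x$ lies in their convex hull.

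\medskip\noindent\emph{Step 3: no set supports $x$.} Suppose that $H$ does. Consider a challenger $z=(\xi_0/L,h_0)$ with $|\xi_0|\le60$ and $|h_0|=0.005$, so that $|z|\le0.008$. Let $y=(\xi/L,h)\in H$ be an answer to $z$. Then
\begin{equation}\label{Eq:Answer}
|y|^2-|z|^2\le2m(y-z),
\end{equation}
and $|y|\le4.008$ by Observation \ref{Ob:Basic}(a) with $\rho=2$. If $m(y-z)=0$, then $|y|\le|z|$. Otherwise $|y_1-z_1|\le0.003$ by \eqref{Eq:Flat}. Either way $|y_1|\le0.01$, so $m(y-x)=0$. Because $y$ does not beat $x$, we have $|y|\ge|x|$. Hence $3.9979\le|h|\le4.008$.

Let $\Delta=h-h_0$, and let $s\in\{-1,1\}$ be its sign. The left side of \eqref{Eq:Answer} exceeds $15$, which is too large for the $C$ term. So $m(y-z)=2|\Delta|-D$, where
\[
D=|\xi-\xi_0+5\Delta|\ \text{ if }s=1,\qquad D=|\xi-\xi_0|\ \text{ if }s=-1.
\]
Since $h^2-h_0^2=|\Delta|(|h|+sh_0)$ and $z_1^2\le10^{-4}$, \eqref{Eq:Answer} gives
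\[
0\le2D\le|\Delta|\,(4-|h|-sh_0)+10^{-4}.
\]
The right side is negative if $sh_0=0.005$. Therefore $sh_0=-0.005$, so that $4\le|\Delta|\le4.013$ and $D<0.015$. We conclude that:
\begin{itemize}
\item if $h_0<0$, then $|h-4|\le0.01$ and $|\xi-(\xi_0-20)|\le0.1$;
\item if $h_0>0$, then $|h+4|\le0.01$ and $|\xi-\xi_0|\le0.1$.
\end{itemize}

Take $\xi_0=20,60$ in the first case and $\xi_0=0,40$ in the second. Then $H$ contains points $a_0,a_1,b_0,b_1$ whose coordinates $(\xi,h)$ are, to these tolerances, $(0,4)$, $(40,4)$, $(0,-4)$, and $(40,-4)$. Their squared norms are all within $0.1$ of $16$, and \eqref{Eq:Tents} gives
\[
m(b_0-a_0)>15,\quad m(a_0-b_1)>15,\quad m(b_1-a_1)>15,\quad m(a_1-b_0)>7.
\]
By \eqref{Eq:Median}, $b_0\beats a_0\beats b_1\beats a_1\beats b_0$. This is a cycle within $H$, a contradiction.
\end{proof}

\noindent\textbf{Proposition \ref{Pr:Lower}} \textit{If $d=2$, every median line contains a strictly supported policy. Consequently, $\rad(\BA)\ge r\ge\frac14\rad(\UC)$.}

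\begin{proof}
Let $\ell$ be the median line with unit normal $u$, let $u'$ be a unit vector along $\ell$, and set $x=m(u)u+m(u')u'\in\ell$. By \eqref{Eq:Median}, $x+su'$ beats $x+tu'$ exactly when $|s|<|t|$. Let $H$ consist of the points $x+su'$ for which $s$ is a nonnegative rational or a negative irrational. Then $P$ linearly orders $H$, with $x$ on top, and $x$ beats every other point of $\ell$. A policy off $\ell$ is beaten by its projection onto $\ell$, by Observation \ref{Ob:Basic}(b), and hence by a nearby point of $H$. So $H$ strictly supports $x$.

A ball containing $\BA$ therefore meets every median line, and has radius at least $r$. The remaining inequality is in Observation \ref{Ob:Basic}(a).
\end{proof}

\subsection{Three or More Issues}

Throughout this subsection $0<\epsilon\le1/100$, and $q=2\kappa+1\ge5$ satisfies $q\equiv1\pmod4$. Write $p(y)$ for the projection of $y$ onto the horizontal plane and $h(y)=\ip{y}{e_3}$. Let $\sigma=\sin\frac{\pi}{2q}$. For $a\in\R^2$, let $g(a)$ be the median of $\ip{w_1}{a},\dots,\ip{w_q}{a}$. The function $g$ is odd, positively homogeneous, and $1$-Lipschitz. It does not depend on $L$.

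\begin{lemma}\label{Le:Polygon}
Let $a=(\cos\theta,\sin\theta)$. At least $\kappa$ indices $k$ satisfy $\ip{w_k}{a}\ge\sigma$, and at least $\kappa$ satisfy $\ip{w_k}{a}\le-\sigma$. Moreover, $g(a)$ has the same sign as $\cos q\theta$.
\end{lemma}

\begin{proof}
In increasing order, the angles $\alpha_1,\dots,\alpha_q\in[0,\pi]$ between $a$ and the vectors $w_k$ are
\[
t,\quad \tfrac{2\pi}{q}-t,\quad \tfrac{2\pi}{q}+t,\quad \tfrac{4\pi}{q}-t,\quad\dots
\]
for some $t\in[0,\pi/q]$. Thus $(j-1)\pi/q\le\alpha_j\le j\pi/q$. In particular $\alpha_\kappa\le\frac\pi2-\frac{\pi}{2q}$ and $\alpha_{\kappa+2}\ge\frac\pi2+\frac{\pi}{2q}$, which proves the first claim. Write $\alpha_{\kappa+1}=\frac\pi2-\beta$, where $|\beta|\le\frac{\pi}{2q}$. Then $g(a)=\sin\beta$, while $\cos q\theta=\cos q\alpha_{\kappa+1}=\sin q\beta$.
\end{proof}

A majority of the ring electorate is $2\kappa+3$ voters. Each of the following coalitions is therefore a majority: $\kappa$ sites with all three centrists, $\kappa+1$ sites with one centrist, and $\kappa+2$ sites alone. The voters at site $k$ prefer $y$ to $z$ exactly when
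\begin{equation}\label{Eq:Site}
|y-e_3|^2-|z-e_3|^2<2L\ip{w_k}{p(y)-p(z)}.
\end{equation}

\begin{lemma}\label{Le:Votes}
In $\mathcal{E}(\epsilon,q,L)$, let $y,z\in\R^d$ and $\Delta=p(y)-p(z)$.
\begin{enumerate}
\item[(a)] All centrists prefer $y$ to $z$ if $|y|<|z|-2\epsilon$. Some centrist does if $|y|^2-|z|^2<\epsilon|\Delta|$.
\item[(b)] If $|y|\le4$, all centrists prefer $y$ to $z$, and $|\Delta|\ge13/(L\sigma)$, then $y\beats z$.
\item[(c)] If $|y|\le4$, some centrist prefers $y$ to $z$, and $g(\Delta)\ge13/L$, then $y\beats z$.
\item[(d)] For every unit vector $u$ with $h(u)\ge0$, we have $-\epsilon\le m(u)\le\max(\epsilon,h(u))$. Hence Observation \ref{Ob:Basic}(a) applies with $\rho=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim in (a) is the triangle inequality. The second holds because some $c_j$ satisfies $\ip{c_j}{\Delta}\ge\epsilon|\Delta|/2$. If $|y|\le4$, the left side of \eqref{Eq:Site} is at most $25$. The right side is at least $26$ for $\kappa$ sites in case (b), by Lemma \ref{Le:Polygon}, and for $\kappa+1$ sites in case (c). For (d), at least $\kappa$ sites have inner product with $u$ at most $h(u)$, and at least $\kappa$ have inner product at least $h(u)\ge0$. The centrists' inner products lie in $[-\epsilon,\epsilon]$, and they complete a majority with either group.
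\end{proof}

The next lemma constructs the grid of challengers. It uses \textbf{Kronecker's theorem} \citep[Theorem 442]{HW79}: if $1,\vartheta_1,\dots,\vartheta_s$ are linearly independent over the rationals, then for every $k_0$ the points $(k\vartheta_1,\dots,k\vartheta_s)$, for integers $k\ge k_0$, are dense modulo $1$.

\begin{lemma}\label{Le:Grid}
For every integer $M\ge2$ there are $q\equiv1\pmod4$ with $q\ge30/\epsilon$, and points $t_1,\dots,t_{M^2}\in\R^2$, such that:
\begin{enumerate}
\item[(a)] $|t_i|<\epsilon/4$ for all $i$, and $|t_i-t_j|\ge\epsilon/(5M)$ for all $i\ne j$;
\item[(b)] the relation $g(t_i-t_j)>0$ is a tournament in which every set of more than $4\log_2M+1$ vertices contains a cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=M^2$. In a uniformly random tournament on $N$ vertices, the expected number of transitive subtournaments of size $k$ is at most $N^k2^{-k(k-1)/2}$. This is less than $1$ when $k>2\log_2N+1$. So there is a tournament $T$ in which every set of more than $2\log_2N+1$ vertices contains a cycle \citep{EM64}.

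Start with an $M\times M$ square grid, centered at the origin, with spacing $\epsilon/(4M)$. Every configuration in a small open ball $\mathcal{O}\subset\R^{2N}$ around this grid satisfies (a). On $\mathcal{O}$, choose continuous branches $\phi_{ij}$ of the angle of $t_i-t_j$, for $i<j$. These are real-analytic functions.

We claim that no nontrivial integer combination $\sum_{i<j}a_{ij}\phi_{ij}$ is constant on $\mathcal{O}$. Identify $\R^2$ with the complex numbers and put $a_{ji}=a_{ij}$. As a function of $t_i$ alone, the combination is the imaginary part of a holomorphic function whose derivative is $\sum_{j\ne i}a_{ij}/(t_i-t_j)$. If the combination were constant, this rational function would vanish identically. The points $t_j$ are distinct, so all $a_{ij}$ would be zero.

The level sets of a nonconstant real-analytic function on $\mathcal{O}$ have measure zero. We may therefore fix a configuration in $\mathcal{O}$ at which no nontrivial integer combination is a rational multiple of $\pi$. Then $1$ and the numbers $2\phi_{ij}/\pi$ are linearly independent over the rationals. By Kronecker's theorem, the vectors $((4k+1)\phi_{ij})_{i<j}$ with $4k+1\ge30/\epsilon$ are dense modulo $2\pi$. Choose $q=4k+1$ so that $\cos q\phi_{ij}$ is positive when $i$ beats $j$ in $T$, and negative otherwise. By Lemma \ref{Le:Polygon}, the relation in (b) is $T$.
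\end{proof}

\noindent\textbf{Proposition \ref{Pr:Collapse}} \textit{Let $d\ge3$ and $0<\epsilon\le1/100$. There is an odd $q$ such that, for all sufficiently large $L$, the following hold in $\mathcal{E}(\epsilon,q,L)$: (a) every $x\in\R^3$ with $|x-\frac12e_3|\le\frac14$ has the two-step property, and (b) every $x\in\BA$ satisfies $|x|\le6\epsilon$.}

\medskip
Choose $M$ so large that
\begin{equation}\label{Eq:M}
\epsilon^2M/200>4\log_2M+1,
\end{equation}
and take $q$ and $t_1,\dots,t_{M^2}$ from Lemma \ref{Le:Grid}. These remain fixed as $L$ grows.

\begin{proof}[Proof of part (a)]
The horizontal unit vectors $a$ with $\ip{a}{c_1}>\max(\ip{a}{c_2},\ip{a}{c_3})$ form an open arc of length $2\pi/3$. By Lemma \ref{Le:Polygon} we can fix one with $g(a)>0$. Take $L$ so large that
\begin{equation}\label{Eq:L}
L\sigma\ge260\qquad\text{and}\qquad \frac{g(a)}{20}-\frac{1}{L\sigma}\ge\frac{13}{L}.
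\end{equation}
Lemma \ref{Le:Votes}(b) then applies to every horizontal displacement of length at least $1/20$.

Let $x$ be as in (a), so that $|p(x)|\le\frac14$, $\frac14\le h(x)\le\frac34$, and $|x|\le\frac34$. Let $z\ne x$. We may assume that $z\in\R^3$. Otherwise every voter prefers the projection of $z$ onto $\R^3$ to $z$, so this projection beats $z$, and so does every policy that beats the projection.

\medskip\noindent\emph{Case 1: $|z|>0.9$.} Choose a horizontal $y$ with $|y|=0.8$ and $\ip{y}{z}\le0$. All centrists prefer $x$ to $y$ and $y$ to $z$, and both horizontal displacements exceed $1/2$. So $x\beats y\beats z$ by Lemma \ref{Le:Votes}(b).

\medskip
In the remaining cases $|z|\le0.9$. Write $p(z)-p(x)=te$, where $t\ge0$ and $e$ is a horizontal unit vector. Rank the sites by $\ip{w_k}{e}$, and let $v=Lw+e_3$ be the $\kappa$th lowest, which is the $(\kappa+2)$th highest. By Lemma \ref{Le:Polygon}, $\ip{w}{e}\le-\sigma$.

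\medskip\noindent\emph{Case 2: $|z|\le0.9$ and $|x-v|<|z-v|$.} Consider $y=p(z)+\tau e+e_3$ for $\tau\ge0$. At $\tau=0$ we have $|y-v|<|z-v|$, because $h(z)\ne1$. As $\tau$ grows, $|y-v|$ tends to infinity. So we can choose $\tau$ with
\[
|x-v|<|y-v|<|z-v|.
\]
Since $p(y)-p(z)=\tau e$, \eqref{Eq:Site} shows that the $\kappa+2$ highest sites prefer $y$ to $z$. Thus $y\beats z$. Since $p(x)-p(y)=-(t+\tau)e$, the $\kappa$ lowest sites prefer $x$ to $y$. So do all three centrists, because $|y|\ge1$. Thus $x\beats y$.

\medskip\noindent\emph{Case 3: $|z|\le0.9$ and $|z-v|\le|x-v|$.} Let $\eta=h(z)-h(x)$. Expanding the squared distances to $v$ gives
\[
2t\big(L\sigma-\tfrac14\big)\ \le\ t^2+2t\ip{p(x)-Lw}{e}\ \le\ \eta\,\big(2-h(x)-h(z)\big).
\]
The last factor is positive and $z\ne x$, so $\eta>0$. That factor is then at most $3/2$, and $\eta<1$. It follows that $t<\eta/(L\sigma)$, so $t<\eta/2$ and $t<1/(L\sigma)$. For each centrist,
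\[
|z-c_j|^2-|x-c_j|^2=t^2+2t\ip{p(x)-c_j}{e}+\eta\big(h(z)+h(x)\big)\ \ge\ -t+\eta/2\ >\ 0.
\]
Thus all centrists prefer $x$ to $z$.

Let $y_0=p(x)+a/20+h_0e_3$, where $h_0>0$ is chosen so that $|y_0-c_1|=|x-c_1|$. This is possible because
\[
h_0^2=h(x)^2-\tfrac1{10}\ip{p(x)-c_1}{a}-\tfrac1{400}\ \ge\ \tfrac1{16}-0.026-\tfrac1{400}\ >\ 0.
\]
For $j=2,3$, our choice of $a$ gives
\[
|y_0-c_j|^2-|x-c_j|^2=2\ip{c_1-c_j}{y_0-x}=\tfrac1{10}\ip{c_1-c_j}{a}>0.
\]
Raise $y_0$ slightly to obtain $y$ with $|x-c_1|<|y-c_1|<|z-c_1|$. Then $|y|\le1$. All centrists prefer $x$ to $y$, so $x\beats y$ by Lemma \ref{Le:Votes}(b). The first centrist prefers $y$ to $z$, and by \eqref{Eq:L},
\[
g(p(y)-p(z))=g(a/20-te)\ge g(a)/20-t\ge13/L.
\]
So $y\beats z$ by Lemma \ref{Le:Votes}(c).
\end{proof}

\begin{proof}[Proof of part (b)]
Suppose not. Then along a sequence $L\to\infty$ there are policies $x_L$ with $|x_L|>6\epsilon$, supported by sets $H_L$. By Lemma \ref{Le:Votes}(d), $|x_L|\le4$. Passing to a subsequence, we may assume that $p(x_L)$ converges to some $b\in\R^2$ with $|b|\le4$.

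\medskip\noindent\emph{Step 1: placing the challengers.} The average of $|c_j-b|^2$ over the three centrists is $|b|^2+\epsilon^2$, so some centrist's ideal point $c$ satisfies $|c-b|\ge\epsilon$. Let $\delta=\epsilon/(5M)$. We construct a set $Z\subset\R^2$, independent of $L$, with the following properties:
\begin{enumerate}
\item[(i)] $Z$ is finite, has at least $M^2/2$ points, and any two of them are at least $\delta$ apart;
\item[(ii)] every $z\in Z$ satisfies $|z-c|<\epsilon$ and $g(z-b)>0$;
\item[(iii)] every subset of $Z$ with more than $4\log_2M+1$ points contains a cycle of the relation $g(z-z')>0$.
\end{enumerate}
The zero set of $g$ is a finite union of lines. So we can choose $c'\in\R^2$ with $|c'-c|<\epsilon/4$ and $g(c'+t_i-b)\ne0$ for all $i$. The points $c'+t_i$ lie within $\epsilon/2$ of $c$. If at least half of them have $g(c'+t_i-b)>0$, let $Z$ consist of those points.

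Otherwise, take the points with $g(c'+t_i-b)<0$, rotate them about $b$ by $\pi/q$, and let $Z$ be the result. Each point moves by at most $4.1\pi/q<\epsilon/2$. By Lemma \ref{Le:Polygon}, rotating a vector by $\pi/q$ reverses the sign of $g$. This gives (ii). It also reverses the tournament of Lemma \ref{Le:Grid}, which preserves the existence of cycles. So (i)--(iii) hold in either case.

\medskip\noindent\emph{Step 2: each answer projects close to its challenger.} For $z\in Z$, let $y_L(z)\in H_L$ be an answer to $z$. By (ii), $|z|<2\epsilon$. Since $z$ does not beat $y_L(z)$, Lemma \ref{Le:Votes}(d) gives $|y_L(z)|\le|z|+2\le3$.

We claim that $|y_L(z)|>4\epsilon$ for all large $L$. If not, then along a subsequence all centrists prefer $y_L(z)$ to $x_L$. Because $y_L(z)$ does not beat $x_L$, Lemma \ref{Le:Votes}(b) forces $p(y_L(z))\to b$ along that subsequence. By (ii), $|z-c|<|b-c|$ and $g(z-b)>0$. So, eventually,
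\[
|z-c|<|p(y_L(z))-c|\le|y_L(z)-c|\qquad\text{and}\qquad g\big(z-p(y_L(z))\big)\ge13/L.
\]
Lemma \ref{Le:Votes}(c) then says that $z$ beats $y_L(z)$, a contradiction.

For large $L$, therefore, all centrists prefer $z$ to $y_L(z)$. Because $z$ does not beat $y_L(z)$, Lemma \ref{Le:Votes}(b) gives
\begin{equation}\label{Eq:Above}
p(y_L(z))\to z\qquad\text{for every }z\in Z.
\end{equation}

\medskip\noindent\emph{Step 3: the answers contain a cycle.} Since $Z$ is finite, \eqref{Eq:Above} lets us fix one large $L$ for which, writing $y(z)=y_L(z)$,
\begin{equation}\label{Eq:Edges}
|p(y(z))-p(y(z'))|>\delta/2\quad\text{and}\quad g\big(p(y(z))-p(y(z'))\big)\ge13/L
\end{equation}
whenever $z,z'\in Z$ and $g(z-z')>0$.

The numbers $|y(z)|^2$ lie in $[0,9]$. This interval can be covered by at most $100M/\epsilon^2$ intervals of length $\epsilon\delta/2=\epsilon^2/(10M)$. By (i), there is a set $Z'\subseteq Z$ of at least $\epsilon^2M/200$ points whose values $|y(z)|^2$ lie in the same interval.

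Let $z,z'\in Z'$ satisfy $g(z-z')>0$. By \eqref{Eq:Edges},
\[
|y(z)|^2-|y(z')|^2\le\epsilon\delta/2<\epsilon\,|p(y(z))-p(y(z'))|.
\]
So some centrist prefers $y(z)$ to $y(z')$, by Lemma \ref{Le:Votes}(a), and $y(z)\beats y(z')$, by Lemma \ref{Le:Votes}(c). By \eqref{Eq:M} and (iii), the relation $g(z-z')>0$ has a cycle in $Z'$. The corresponding answers form a cycle of $P$ within $H_L$. This contradicts the assumption that $H_L$ supports $x_L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Co:Threshold}]
The claim for $d=2$ is Proposition \ref{Pr:Lower}. For $d\ge3$, Proposition \ref{Pr:Collapse} gives $\rad(\BA)\le6\epsilon$ and $\rad(\UC)\ge1/4$, so the ratio is at most $24\epsilon$. When $d=3$, the ratio of the (outer) volumes is at most $(24\epsilon)^3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Co:Yolk}]
Observation \ref{Ob:Basic}(a) gives $r\ge\rad(\UC)/4\ge1/16$. By Lemma \ref{Le:Votes}(d), $|m(u)-h(u)/2|\le\frac12+\epsilon$ for every unit vector $u$. So the ball of radius $\frac12+\epsilon$ about $\frac12e_3$ meets every median hyperplane, and $r\le\frac12+\epsilon$. The hyperplane $h(y)=1$ contains a majority of the ideal points, so it is a median hyperplane. The center of the yolk thus has height at least $1-r\ge\frac12-\epsilon$. Its distance from any policy in $\BA$ is at least $\frac12-7\epsilon\ge(1-16\epsilon)r$.
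\end{proof}

\newpage
\begin{thebibliography}{99}

\bibitem[Banks(1985)]{Banks85}
Banks, Jeffrey S. 1985. ``Sophisticated Voting Outcomes and Agenda Control.'' \emph{Social Choice and Welfare} 1:295--306.

\bibitem[Bianco, Jeliazkov and Sened(2004)]{BJS04}
Bianco, William T., Ivan Jeliazkov and Itai Sened. 2004. ``The Uncovered Set and the Limits of Legislative Action.'' \emph{Political Analysis} 12:256--276.

\bibitem[Black(1948)]{Black48}
Black, Duncan. 1948. ``On the Rationale of Group Decision-Making.'' \emph{Journal of Political Economy} 56:23--34.

\bibitem[Dutta, Jackson and Le~Breton(2005)]{DJL05}
Dutta, Bhaskar, Matthew O. Jackson and Michel Le Breton. 2005. ``The Banks Set and the Uncovered Set in Budget Allocation Problems.'' In \emph{Social Choice and Strategic Decisions}, ed. David Austen-Smith and John Duggan. Springer.

\bibitem[Erd\H{o}s and Moser(1964)]{EM64}
Erd\H{o}s, Paul and Leo Moser. 1964. ``On the Representation of Directed Graphs as Unions of Orderings.'' \emph{Publications of the Mathematical Institute of the Hungarian Academy of Sciences} 9:125--132.

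\bibitem[Feld, Godfrey and Grofman(2013)]{FGG13}
Feld, Scott L., Joseph Godfrey and Bernard Grofman. 2013. ``In Quest of the Banks Set in Spatial Voting Games.'' \emph{Social Choice and Welfare} 41:43--71.

\bibitem[Ferejohn, McKelvey and Packel(1984)]{FMP84}
Ferejohn, John A., Richard D. McKelvey and Edward W. Packel. 1984. ``Limiting Distributions for Continuous State Markov Voting Models.'' \emph{Social Choice and Welfare} 1:45--67.

\bibitem[Hardy and Wright(1979)]{HW79}
Hardy, G. H. and E. M. Wright. 1979. \emph{An Introduction to the Theory of Numbers}. 5th ed. Oxford University Press.

\bibitem[McKelvey(1976)]{McKelvey76}
McKelvey, Richard D. 1976. ``Intransitivities in Multidimensional Voting Models and Some Implications for Agenda Control.'' \emph{Journal of Economic Theory} 12:472--482.

\bibitem[McKelvey(1986)]{McKelvey86}
McKelvey, Richard D. 1986. ``Covering, Dominance, and Institution-Free Properties of Social Choice.'' \emph{American Journal of Political Science} 30:283--314.

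\bibitem[Miller(1980)]{Miller80}
Miller, Nicholas R. 1980. ``A New Solution Set for Tournaments and Majority Voting.'' \emph{American Journal of Political Science} 24:68--96.

\bibitem[Miller(2007)]{Miller07}
Miller, Nicholas R. 2007. ``In Search of the Uncovered Set.'' \emph{Political Analysis} 15:21--45.

\bibitem[Miller, Grofman and Feld(1990)]{MGF90}
Miller, Nicholas R., Bernard Grofman and Scott L. Feld. 1990. ``The Structure of the Banks Set.'' \emph{Public Choice} 66:243--251.

\bibitem[Penn(2006)]{Penn06}
Penn, Elizabeth Maggie. 2006. ``The Banks Set in Infinite Spaces.'' \emph{Social Choice and Welfare} 27:531--543.

\bibitem[Shepsle and Weingast(1984)]{SW84}
Shepsle, Kenneth A. and Barry R. Weingast. 1984. ``Uncovered Sets and Sophisticated Voting Outcomes with Implications for Agenda Institutions.'' \emph{American Journal of Political Science} 28:49--74.

\end{thebibliography}

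\end{document}
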